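\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\Heis}{\operatorname{Heis}}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{A Jarn\'ik Law for Cusp Excursions in Rank One Homogeneous Spaces}
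\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simple Lie group of real rank one and $\Gamma$ a non-uniform lattice. For every rate $\psi$ and every gauge function, we show that the set of points of $G/\Gamma$ which are not $\psi$-Diophantine has zero or full Hausdorff measure in the Riemannian metric, according as an explicit series converges or diverges. Whenever this set is Haar null, the same law holds for the points of exact order $\psi$. This refines a dimension formula of Zheng, and corrects it for large exponents when $G$ has two positive roots. We also prove a series criterion for arbitrary flows on arithmetic quotients of $\mathbb Q$-rank one, and give an application to Heisenberg groups.
\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}
Let $\vartheta$ be a positive non-increasing function and $0<s<1$. Jarn\'ik's theorem \cite{J}, in the form given in \cite{BDV}, states that
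$$\HH^s\left\{x\in[0,1]:\left|x-\frac mn\right|<\vartheta(n)\text{ for infinitely many }(m,n)\right\}
=\begin{cases}0&\text{if }\sum n\vartheta(n)^s<\infty,\\ \infty&\text{if }\sum n\vartheta(n)^s=\infty.\end{cases}$$
This contains the Jarn\'ik--Besicovitch dimension formula. It also gives the measure at the critical dimension, and it separates rates which differ by a logarithmic factor. Through Dani's correspondence \cite{D,KM2}, it describes the diagonal orbits in $\SL(2,\mathbb R)/\SL(2,\mathbb Z)$ which go into the cusp at a prescribed rate. In the language of Hill and Velani \cite{HV}, this is a shrinking target problem whose targets are neighborhoods of infinity.

For other spaces, the corresponding zero-one laws are due to Sullivan \cite{S}, Kleinbock and Margulis \cite{KM2}, and Hersonsky and Paulin \cite{HP}. For real hyperbolic manifolds, the Hausdorff dimension was found by Meli\'an and Pestana \cite{MP}, and the Hausdorff measure by Beresnevich, Dickinson and Velani \cite{BDV,BV2}. There are related results for boundaries of negatively curved spaces with a visual metric \cite{FSU,GN}. Sets of exact order were studied by Bugeaud \cite{Bu} on the line. In regular metric spaces, their dimension was computed by Bandi, Ghosh and Nandi \cite{BGN}, and their Hausdorff measure by Tan, Tian, Wang and Wu \cite{TTWW}. In these results on Hausdorff measure and dimension, the approximating sets are balls of the metric in use.

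For complex, quaternionic and octonionic hyperbolic spaces the flow expands at two different rates. In the Riemannian metric the approximating sets are then thin boxes, with sides $r$ and $r^2$. Zheng \cite{Z1} studied this case, gave a dimension formula for exponential rates, and asked about other flows and spaces. The dimension problem was pursued in higher rank in \cite{FZ,Z2}. We know of no earlier Hausdorff measure law in the Riemannian metric for these non-conformal rank one spaces.

In this paper we prove such a law for all lattices in groups of real rank one, with no monotonicity assumption on the rate and no regularity assumption on the gauge. We also treat exact order. The proof gives more generally a criterion for any flow, semisimple or not, and it applies to arithmetic quotients of $\mathbb Q$-rank one as well.

Rational points of a given height are well spaced in the visual metric, but this is not enough here. Well spaced boxes can be stacked along the center of the horospherical group, and then a Riemannian ball meets too many of them. We exclude this by an upper bound for pairs of rational points (Proposition \ref{pairs}), valid for sets of directions of any shape. It is a weak form of Rogers' formula \cite{Ro}; exact formulas in some rank one cases are in \cite{BF,KY}. To pass to Hausdorff measure we follow the idea of mass transference, due to Beresnevich and Velani \cite{BV1}. The use of Hausdorff content for general shapes comes from Koivusalo and Rams \cite{KR} and He \cite{He}. We prove the version that we need, because for exact order the construction must stay inside a closed set which may have empty interior.

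\subsection{Main results}\label{results}
Let $G$ be a connected linear simple Lie group of real rank one, $\Gamma$ a non-uniform lattice, and $\mu$ the invariant probability measure on $X=G/\Gamma$. Fix a Cartan involution, with maximal compact subgroup $K$. The associated inner product on $\mathfrak g$ gives a right-invariant Riemannian distance $d_G$ on $G$, and a distance on $X$. The injectivity radius is
$$\eta(x)=\inf\{d_G(g,e):g\in\Stab(x),\ g\neq e\}.$$
Let $A=\{a_t\}$ be a non-trivial one-parameter subgroup inverted by the involution. Write
$$\mathfrak g=\mathfrak g_{-2\alpha}\oplus\mathfrak g_{-\alpha}\oplus\mathfrak g_0\oplus\mathfrak g_\alpha\oplus\mathfrak g_{2\alpha},$$
where $\alpha>0$, $\mathfrak g_\alpha\neq0$, and $\Ad a_t$ acts on $\mathfrak g_{j\alpha}$ by $e^{j\alpha t}$. Let $\beta\in\{\alpha,2\alpha\}$ be the largest root, and put
$$m_1=\dim\mathfrak g_\alpha,\quad m_2=\dim\mathfrak g_{2\alpha},\quad d=m_1+m_2,\quad d_0=\dim G-d,$$
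$$Q=m_1+2m_2,\qquad\kappa=Q\alpha/\beta.$$

\begin{definition}
Let $\psi:[0,\infty)\to(0,\infty)$ be bounded. A point $x\in X$ is $\psi$-Diophantine if $\inf_{t\geq0}\eta(a_tx)/\psi(t)>0$. It has exact order $\psi$ if its forward orbit does not diverge and
$$\liminf_{t\to\infty}\eta(a_tx)/\psi(t)=1.$$
We denote these two sets of points by $S_\psi$ and $E_\psi$. For $\psi(t)=e^{-\gamma t}$ we write $S_\gamma$ and $E_\gamma$.
\end{definition}

Boundedness is no restriction, since $S_\psi$ would be empty for unbounded $\psi$. We set
$$\Psi(t)=\sup_{s\geq0}\psi(s)e^{-\beta|t-s|},\qquad t_k=\inf\{t\geq0:\Psi(t)e^{\beta t}>e^k\}\in[0,\infty].$$
A gauge is a continuous non-decreasing function $F:(0,\infty)\to(0,\infty)$ with $F(0+)=0$. We denote by $\HH^F$ the corresponding Hausdorff measure. For $0<r\leq1$ define
$$c_F(r)=\inf_{0<\rho\leq1}F(\rho)\,\rho^{-d_0}\max(1,r/\rho)^{m_1}\max(1,r^2/\rho)^{m_2}.$$
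This is the cost of covering, by equal balls, a box with $d_0$ sides of length $1$, $m_1$ sides of length $r$ and $m_2$ sides of length $r^2$.

\begin{theorem}[Main theorem]\label{main}
For every bounded $\psi$, every gauge $F$ and every non-empty open set $U\subset X$,
$$\HH^F(S_\psi^c\cap U)=\begin{cases}0&\text{if }\mathcal S(\psi,F)<\infty,\\ \HH^F(U)&\text{if }\mathcal S(\psi,F)=\infty,\end{cases}
\qquad\text{where}\quad\mathcal S(\psi,F)=\sum_{k\geq0,\ t_k<\infty}e^{\kappa k}c_F(e^{-\alpha t_k}).$$
If $\sum_n\Psi(n)^\kappa<\infty$, which is equivalent to $\mu(S_\psi^c)=0$, then the same statement holds with $E_\psi$ in place of $S_\psi^c$.
\end{theorem}

For the usual Hausdorff measures the series takes a simpler form.

\begin{theorem}\label{power}
Let $0<s\leq d$ and $F(r)=r^{d_0+s}$. Then $\mathcal S(\psi,F)$ is finite if and only if
$$\sum_{n\geq1}\Psi(n)^\kappa\,e^{\alpha(Q-\max\{s,\,2s-m_1\})n}<\infty.$$
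If $\psi$ is non-increasing, one may replace $\Psi$ by $\psi$ in this sum. In particular, for $0\leq\gamma<\beta$,
\begin{equation}\label{dim}
\dim_H(S_\gamma^c\cap U)=d_0+\min\left\{h,\frac{h+m_1}2\right\},\qquad h=Q\left(1-\frac\gamma\beta\right).
\end{equation}
If $\gamma>0$, then $E_\gamma\cap U$ has the same dimension, and both sets have infinite Hausdorff measure in that dimension.
\end{theorem}

For example, let $\psi(t)=e^{-\gamma t}(1+t)^{-b}$ with $0<\gamma<\beta$ and $b\geq0$. In the dimension \eqref{dim}, both $S_\psi^c$ and $E_\psi$ have infinite measure if $b\leq1/\kappa$, and measure zero otherwise.

\begin{remark}
Formula \eqref{dim} agrees with \cite[Theorem 1.1]{Z1} if $m_2=0$, and also if $m_2>0$ and $\gamma\leq4\alpha m_2/Q$. For $m_2>0$ and larger $\gamma$, the value $d_0+(h+m_1)/2$ stated there is too large. This can be seen directly. The cover in \cite[\S7]{Z1} has about $l^Q$ boxes of diameter $l^{-\beta/(\beta-\gamma)}$ for each dyadic $l$, and leaving these boxes undivided gives the upper bound $d_0+h$. The estimate for tree-like sets, as quoted in \cite[Theorem 2.1]{Z1}, does not control the scales between two generations. The same correction applies to the formula of \cite{Z2} when it is specialized to these spaces.
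\end{remark}

\begin{remark}
The minimum in \eqref{dim} is the largest Riemannian dimension that a set of Carnot dimension $h$ in the horospherical group can have \cite{BTW}. Smaller values occur for other sets, so \eqref{dim} is not a formal consequence of the results in the visual metric.
\end{remark}

We now turn to other flows and spaces. We say that $X=G/\Gamma$ has \emph{rank one} if it is as above, or if $G=\mathbf G(\mathbb R)^\circ$ for a connected almost $\mathbb Q$-simple group $\mathbf G$ of $\mathbb Q$-rank one and $\Gamma$ is arithmetic. In the second case the real rank is arbitrary. We then let $A=\{a_t\}$ be the identity component of the real points of a maximal $\mathbb Q$-split torus, and choose the Cartan involution so that it inverts $A$. The numbers $\beta,\kappa,d,d_0$ are defined as before.

In both cases let $N_\pm=\exp(\mathfrak g_{\pm\alpha}\oplus\mathfrak g_{\pm2\alpha})$. Let $M$ be the group of elements which centralize $A$ and preserve the Haar measure of $N_-$. Put $P=MAN_-$ and $L=MN_-$, so that $G=KAL$. Define
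$$\CC=G/L,\qquad\|ka_sL\|=e^{-\beta s}\quad(k\in K),\qquad\FF=\{\xi\in\CC:\|\xi\|=1\}\cong G/P.$$
We give the $d$-dimensional compact manifold $\FF$ a $K$-invariant Riemannian metric. To a gauge $F$ we attach a function $f$ and a Hausdorff content on $\FF$:
$$f(r)=\inf_{0<\rho\leq1}F(\rho)\rho^{-d_0}\max(1,r/\rho)^d,\qquad\HH^f_\infty(\Xi)=\inf\Big\{\sum_if(r_i):\Xi\subset\bigcup_iB(\xi_i,r_i)\Big\}.$$
If $F(r)=r^{d_0+s}$ with $0\leq s\leq d$, then $f(r)=r^s$ for $r\leq1$.

\begin{theorem}\label{general}
Let $X$ have rank one. Let $\{g_t\}$ be any non-empty family of elements of $G$, and $\{\psi(t)\}$ any family of positive numbers with the same index set. Put
$$\Delta_k=\{\xi\in\FF:\|g_t\xi\|<e^{-k}\psi(t)\text{ for some }t\}.$$
Then for every gauge $F$ and every non-empty open set $U\subset X$,
$$\HH^F\Big\{x\in U:\inf_t\frac{\eta(g_tx)}{\psi(t)}=0\Big\}=\begin{cases}0&\text{if }\sum_{k\geq0}e^{\kappa k}\HH^f_\infty(\Delta_k)<\infty,\\ \HH^F(U)&\text{otherwise.}\end{cases}$$
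\end{theorem}

\begin{remark}
Two cases are not treated here. One is $\mathbb Q$-rank at least two, where distinct rational parabolic subgroups need not be opposite and our proof of Proposition \ref{pairs} does not apply. The other is the measure of $E_\psi$ when $S_\psi^c$ has full Haar measure.
\end{remark}

Finally, for $n\geq2$ consider the Heisenberg group
$$\Heis=\{(\zeta,w)\in\mathbb C^{n-1}\times\mathbb C:2\Re w=|\zeta|^2\},\qquad(\zeta,w)(\zeta',w')=(\zeta+\zeta',w+w'+\overline\zeta\cdot\zeta').$$
The Cygan distance $d_{\rm Cyg}$ is left-invariant, and $d_{\rm Cyg}(e,(\zeta,w))=|w|^{1/2}$. The height $\operatorname{ht}(r)$ of a point $r\in\Heis\cap\,\mathbb Q(i)^n$ is the least $|q|$ with $0\neq q\in\mathbb Z[i]$ and $qr\in\mathbb Z[i]^n$. Let $L_\gamma$ be the set of $y\in\Heis$ with $\inf_r\operatorname{ht}(r)^\gamma d_{\rm Cyg}(y,r)>0$.

\begin{theorem}\label{heis}
Let $\gamma>1$. In a Riemannian metric on $\Heis$,
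$$\dim_HL_\gamma^c=\min\left\{\frac{2n}\gamma,\ \frac n\gamma+n-1\right\},$$
and $L_\gamma^c$ has infinite Hausdorff measure in this dimension in every non-empty open set.
\end{theorem}

This refines \cite[Theorem 1.3]{Z1} for $\gamma\leq n/(n-1)$, and corrects it for larger $\gamma$.

Section \ref{pre} collects the facts that we quote. In section \ref{red} we reduce Theorem \ref{general} to Theorem \ref{reduced}, a statement about homogeneous functions on $\CC$. Section \ref{count} contains the counting results, and section \ref{cantor} the construction of Cantor type subsets. Theorem \ref{reduced} is proved in section \ref{pf1}, Theorems \ref{main} and \ref{power} in section \ref{pf2}, and Theorem \ref{heis} in section \ref{pf3}.

\section{Notation and prerequisites}\label{pre}
Up to the end of section \ref{pf1}, $X$ is any space of rank one. We write $a\ll b$ if $a\leq Cb$ for a constant $C$, and $a\asymp b$ if $a\ll b\ll a$. Balls are open, and Hausdorff measures and contents are defined by covers with balls.

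Since $A$ normalizes $L$, positive scalars act on $\CC$ by $e^{-\beta s}\cdot gL=ga_sL$. This action commutes with $G$, and $\|\lambda v\|=\lambda\|v\|$. The direction of $v$ is $[v]=v/\|v\|\in\FF$. Two directions are called opposite if their stabilizers in $G$ are opposite parabolic subgroups. The group $G$ is transitive on pairs of opposite directions, and these pairs form an open set. The $G$-invariant measure on $\CC$ is, up to a constant factor,
$$d\vol(\lambda\xi)=\lambda^{\kappa-1}\,d\lambda\,d\xi.$$
Here $d\xi$ is the Riemannian measure on $\FF$, which we also denote by $|\cdot|$. Integrals over $\CC$ are taken with respect to $\vol$.

We use reduction theory in the following form. Put $A_s=\{a_t:t\geq s\}$ and $\Gamma_\sigma=\sigma\Gamma\sigma^{-1}$.

\begin{theorem}[\cite{GR} in real rank one, \cite{Bo} in the arithmetic case]\label{reduction}
There are a finite set $\Sigma\subset G$ and real numbers $s_0,s_1$ with the following properties.
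\begin{enumerate}
\item $G=KA_{s_0}L\Sigma\Gamma$.
\item For $\sigma\in\Sigma$, the group $\Gamma_\sigma\cap P$ is a cocompact lattice in $L$, and $\Gamma_\sigma\cap N_-$ is a cocompact lattice in $N_-$.
\item If $KA_{s_1}L\sigma\gamma$ meets $KA_{s_1}L\tau$, where $\sigma,\tau\in\Sigma$ and $\gamma\in\Gamma$, then $\sigma=\tau$ and $\sigma\gamma\sigma^{-1}\in L$.
\item Any two distinct points of $\Gamma\Sigma^{-1}P/P$ are opposite.
\end{enumerate}
\end{theorem}

The last assertion is the Bruhat decomposition, over $\mathbb R$ or over $\mathbb Q$. The group $\exp\mathfrak g_{-\beta}$ is either $N_-$ or $[N_-,N_-]$. Hence $\Gamma_\sigma\cap N_-$ meets it in a lattice, and has discrete image in $N_-/\exp\mathfrak g_{-\beta}$ \cite[Chapter II]{R}.

The flow $\{a_t\}$ is mixing, and so expanding translates of $N_-$-orbits equidistribute (see \cite{EM} and \cite[Proposition 2.2.1]{KM1}). Thus, if $dy$ is the $L$-invariant probability measure on the compact orbit $L\sigma\Gamma$, then for $u\in C_c(X)$
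\begin{equation}\label{equi}
\int_{L\sigma\Gamma}u(ka_{-s}y)\,dy\longrightarrow\int_Xu\,d\mu\quad\text{as }s\to\infty,\text{ uniformly in }k\in K.
\end{equation}

Fix a gauge $F$ and let $\lambda_F=\liminf_{r\to0}F(r)/r^{\dim G}$. From the definition of $f$ we have
\begin{equation}\label{gauge}
f\text{ is non-decreasing},\qquad f(r)/r^d\nearrow\lambda_F\text{ as }r\searrow0,\qquad r^{d_0}f(r)\leq F(r)\quad(r\leq1).
\end{equation}
It follows that $f(2r)\leq2^df(r)$, and that $\HH^f_\infty(B(\xi,r))\asymp f(r)$ for $r\leq1$. If $\lambda_F<\infty$, then $\HH^f_\infty(\Xi)\ll|\Xi|$, and $\mu$-null sets are $\HH^F$-null. If $\lambda_F=\infty$, then $\HH^F(U)=\infty$ for every non-empty open set $U$.

\begin{theorem}[Frostman's lemma, see {\cite[Chapter II]{C}}]\label{frostman}
For every open set $\Xi\subset\FF$ there is a measure $\nu$ with compact support in $\Xi$ such that $\nu(B(\xi,r))\leq f(r)$ for all balls, and $\nu(\Xi)\gg\HH^f_\infty(\Xi)$. The implicit constant does not depend on $\Xi$.
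\end{theorem}

We allow $f(0+)>0$; in that case a point mass will do.

All our statements are local. We fix a coordinate cube $\Omega\cong(0,1)^{\dim G}$ in $G$, relatively compact in its chart, whose closure injects into $X$. We identify $\Omega$ with its image, and allow implicit constants to depend on it. Dyadic cubes are half-open dyadic subcubes of $\Omega$, and $\ell(J)$ is the side length of $J$.

\begin{lemma}\label{chart}
There is a positive integer $C_0$ such that the following hold uniformly in $v\in\CC$ and in the dyadic cube $J$.
\begin{enumerate}
\item For $g\in\Omega$, $|\log(\|gv\|/\|v\|)|\leq C_0$. As $g$ runs over $J$, both $[gv]$ and $\log\|gv\|$ vary by at most $C_0\ell(J)$.
\item For Borel $u\geq0$ on $\FF$, $\displaystyle\int_Ju([gv])\,d\mu(g)\ll\ell(J)^{d_0}\int_{[Jv]}u\,d\xi$.
\item For $\Xi\subset\FF$, $\HH^F_\infty\{g\in\Omega:[gv]\in\Xi\}\ll\HH^f_\infty(\Xi)$.
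\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $v=kL$ with $k\in K$. Then (1) follows from smoothness and compactness. The direction $[gv]$ is the image of $gk$ under the fibration $G\to G/P$, whose fibers have dimension $d_0$. So (2) is Fubini's theorem in finitely many charts covering $\overline\Omega K$.

For (3) it suffices to take $\Xi=B(\xi,r)$ and prove the bound $f(r)$. Let $\rho\leq1$. The dyadic cubes with side in $(\rho/2,\rho]$ that meet our set lie in $\{g:[gv]\in B(\xi,r+C_0\rho)\}$, which has measure $\ll(r+\rho)^d$ by (2). So there are $\ll\rho^{-d_0}\max(1,r/\rho)^d$ of them, and each is covered by $O(1)$ balls of radius $\rho$. Now take the infimum over $\rho$.
\end{proof}

\section{Reductions}\label{red}
For $\sigma\in\Sigma$, let $c_\sigma$ be the length of a shortest non-zero vector of $\log(\Gamma_\sigma\cap\exp\mathfrak g_{-\beta})$.

\begin{definition}
Let $\Lambda=\bigcup_{\sigma\in\Sigma}c_\sigma\cdot\Gamma\sigma^{-1}L\subset\CC$. For $x=g\Gamma$, the elements of $\Lambda_x=g\Lambda$ are the rational vectors of $x$. We put $\delta(x)=\inf_{v\in\Lambda_x}\|v\|$.
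\end{definition}

\begin{lemma}\label{short}
There is $\epsilon_0>0$ such that each $\Lambda_x$ contains at most one vector of norm less than $\epsilon_0$. Distinct vectors of $\Lambda_x$ have opposite directions. For each $R$, the number of vectors of norm at most $R$ in $\Lambda_x$ is bounded independently of $x$.
\end{lemma}
\begin{proof}
The inequality $\|g\gamma^{-1}\sigma^{-1}L\|\leq e^{-\beta s_1}$ means that $g\in KA_{s_1}L\sigma\gamma$. So the first claim follows from Theorem \ref{reduction}(3). Two vectors with the same direction can be made short by the same element of $G$. Hence distinct rational vectors have distinct directions, and these are opposite by Theorem \ref{reduction}(4).

By compactness of $\FF$ there are $g_1,\dots,g_m\in G$ with $\min_i\|g_i\xi\|<\epsilon_0/R$ for all $\xi\in\FF$. The first claim, applied to the points $g_ix$, shows that $\Lambda_x$ has at most $m$ vectors of norm at most $R$.
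\end{proof}

\begin{lemma}\label{inj}
We have $\eta\asymp\delta$ on $X$. If $G$ has real rank one, then $\eta(x)/\delta(x)\to1$ as $\delta(x)\to0$.
\end{lemma}
\begin{proof}
By Theorem \ref{reduction} we can write $x=ka_sl\sigma\Gamma$, with $k\in K$, $s\geq s_0$, and $l$ in a fixed compact subset of $L$. Both functions are positive and continuous, so we may assume that $s$ is large. Then $v=c_\sigma\cdot ka_sL$ is the unique short vector of $\Lambda_x$, and $\delta(x)=c_\sigma e^{-\beta s}$. Conjugation by $a_{-s}$ is $e^{\beta s}$-Lipschitz, so $\eta(x)\geq e^{-\beta s}\eta(l\sigma\Gamma)\gg e^{-\beta s}$. If $z$ is a vector realizing $c_\sigma$, then
$$\eta(x)\leq\|\Ad(ka_sl)z\|=e^{-\beta s}\|\Ad(l)z\|\ll e^{-\beta s}.$$

Now let $G$ have real rank one. Then $M\subset K$, so $L$ acts isometrically on $\mathfrak g_{-\beta}$, and the last line gives $\eta(x)\leq\delta(x)$. Let $g\in\Stab(x)$ realize $\eta(x)$. It is close to $e$ and permutes $\Lambda_x$, so it fixes $v$. Thus $g$ is the conjugate by $ka_sl$ of some $\gamma\in\Gamma_\sigma\cap L$. The image of $\Gamma_\sigma\cap L$ in the compact group $M=L/N_-$ is finite, because $\Gamma_\sigma\cap N_-$ is already a lattice in $L$. The image of $\gamma$ has an $M$-conjugate close to $e$, and hence $\gamma\in N_-$.

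If $\log\gamma\notin\mathfrak g_{-\beta}$, then $\beta=2\alpha$ and the $\mathfrak g_{-\alpha}$-component of $\log\gamma$ is bounded below. This would give $\|\log g\|\gg e^{-\alpha s}$, which is too large. So $\log\gamma\in\mathfrak g_{-\beta}$, and $\|\log g\|\geq c_\sigma e^{-\beta s}$. Since $d_G(g,e)/\|\log g\|\to1$ as $g\to e$, the lemma follows.
\end{proof}

Let $\varphi:\FF\to[0,\infty)$ be upper semicontinuous. Put
$$\Phi(v)=\|v\|\varphi([v]),\qquad\Delta_k=\{\varphi<e^{-k}\}\quad(k\in\mathbb Z),\qquad\mathcal S=\sum_{k\geq0}e^{\kappa k}\HH^f_\infty(\Delta_k).$$
The sets $\Delta_k$ are open. Limits along $\Lambda_x$ are taken as $\|v\|\to\infty$.

\begin{theorem}\label{reduced}
Let $U\subset X$ be non-empty and open.
\begin{enumerate}
\item If $\mathcal S<\infty$, then for $\HH^F$-almost every $x$ we have $\inf_{\Lambda_x}\Phi>0$ and $\Phi\to\infty$ along $\Lambda_x$.
\item If $\mathcal S=\infty$, then $\HH^F\{x\in U:\inf_{\Lambda_x}\Phi=0\}=\HH^F(U)$.
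\item Suppose that $\mathcal S=\infty$, that $\int_\FF\varphi^{-\kappa}d\xi<\infty$, and that $\varphi$ is positive and continuous outside one point $\xi_0$. Then $\HH^F\{x\in U:\liminf_{v\in\Lambda_x}\Phi(v)=1\}=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{general}, assuming Theorem \ref{reduced}]
Take $\varphi(\xi)=\inf_t\|g_t\xi\|/\psi(t)$. This function is upper semicontinuous, and the two definitions of $\Delta_k$ agree. By Lemma \ref{inj},
$$\inf_t\frac{\eta(g_tx)}{\psi(t)}\asymp\inf_t\inf_{v\in\Lambda_x}\frac{\|g_tv\|}{\psi(t)}=\inf_{\Lambda_x}\Phi.$$
Now apply parts (1) and (2).
\end{proof}

\section{Counting rational vectors}\label{count}
For a Borel function $\phi\geq0$ on $\CC$, let $\widehat\phi(x)=\sum_{v\in\Lambda_x}\phi(v)$ be its Siegel transform.

\begin{proposition}\label{siegel}
The measure $\vol$ can be normalized so that $\int\widehat\phi\,d\mu=\int\phi$ for all $\phi$. For $u\in C_c(X)$ there is a function $\epsilon_u(R)$, tending to $0$ as $R\to\infty$, such that
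$$\left|\int u\widehat\phi\,d\mu-\int u\,d\mu\int\phi\right|\leq\epsilon_u(R)\int\phi$$
whenever $\phi$ is integrable and vanishes on $\{\|v\|<R\}$. Moreover, $\#\{v\in\Lambda:\|v\|\leq R\}\ll R^\kappa$.
\end{proposition}
\begin{proof}
For $v=c_\sigma\cdot gL$, let $u_\sigma(v)$ be the average of $u$ over $gL\sigma\Gamma$. Unfold the sum over each $\Gamma$-orbit in $\Lambda$ to an integral over $G/(\Gamma_\sigma\cap L)$, and integrate first over the compact fibers of the map to $G/L$. This gives
$$\int u\widehat\phi\,d\mu=\sum_{\sigma\in\Sigma}b_\sigma\int\phi\,u_\sigma$$
for bounded continuous $u$, with constants $b_\sigma>0$. Normalize $\vol$ so that $\sum b_\sigma=1$. The first claim is the case $u=1$, and the second follows from \eqref{equi}. By the first claim and Lemma \ref{chart}(1),
$$\mu(\Omega)\,\#\{v\in\Lambda:\|v\|\leq R\}\leq\vol\{\|v\|\leq e^{C_0}R\}\ll R^\kappa.\qedhere$$
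\end{proof}

For a lower semicontinuous function $\chi\geq0$ on $\CC$, put $\chi^*(w)=\sup_{|s|\leq1}\chi(e^sw)$. This thickens $\chi$ along rays and leaves the directions unchanged.

\begin{proposition}\label{pairs}
For Borel $\phi\geq0$ and lower semicontinuous $\chi\geq0$,
$$\int_X\sum_{v,w\in\Lambda_x,\ v\neq w}\phi(v)\chi(w)\,d\mu(x)\ll\int\phi\int\chi^*,$$
with a constant depending only on $X$. In particular,
\begin{equation}\label{second}
\int\widehat\chi^{\,2}\,d\mu\ll\int\chi^2+\Big(\int\chi^*\Big)^2.
\end{equation}
\end{proposition}
\begin{proof}
Let $\mathcal O\subset\CC\times\CC$ be the open set of pairs with opposite directions. Let $v_0=L$, and let $w_0\in\CC$ be a vector whose direction has stabilizer $MAN_+$. The group $G\times\mathbb R$ acts on $\mathcal O$ by $(g,\tau)(v,w)=(gv,e^\tau gw)$. This action is transitive: we first match the two directions, then use $A$ to scale $v_0$, and then use $\tau$ to scale $w_0$. The stabilizer of $(v_0,w_0)$ is $M\times\{0\}$. So $\mathcal O\cong G/M\times\mathbb R$, and every $G$-invariant Radon measure on $\mathcal O$ has the form $\omega\otimes\theta$. Here $\omega$ is the invariant measure on $G/M$ and $\theta$ is a Radon measure on $\mathbb R$.

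The measure $\vol\otimes\vol$ is multiplied by $e^{\kappa\tau}$ when the second vector is scaled by $e^\tau$. Hence its restriction to $\mathcal O$ is a positive multiple of $\omega\otimes e^{\kappa\tau}d\tau$.

Let $\mu_2$ be the average over $x\in X$ of the counting measure on pairs of distinct vectors of $\Lambda_x$. It is $G$-invariant, and it is carried by $\mathcal O$ by Lemma \ref{short}. Fix $R$. Bounding the number of first vectors by Lemma \ref{short} and the mean number of second vectors by Proposition \ref{siegel}, we get
$$\mu_2\{\|v\|\leq R,\ \|w\|\leq R'\}\ll_R(R')^\kappa\qquad(R'>0).$$
So $\mu_2$ is a Radon measure, say $\mu_2=\omega\otimes\theta$. Choose $R$ so that $\|gv_0\|\leq R$ and $\|gw_0\|\leq R$ on a set of positive $\omega$-measure. Taking $R'=Re^{j+1}$ gives $\theta([j,j+1))\ll e^{\kappa j}$ for all $j\in\mathbb Z$.

For $\tau,s\in[j,j+1]$ we have $\chi(e^\tau w)\leq\chi^*(e^sw)$. Therefore
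$$\int_{\mathbb R}\chi(e^\tau w)\,d\theta(\tau)\ll\int_{\mathbb R}\chi^*(e^sw)e^{\kappa s}\,ds.$$
Put $w=gw_0$, multiply by $\phi(gv_0)$ and integrate over $G/M$. This proves the first claim. For \eqref{second}, add the diagonal terms $v=w$, which contribute $\int\chi^2$.
\end{proof}

\section{Divergent targets and Cantor type subsets}\label{cantor}
\subsection{Divergent targets}
\begin{definition}
A divergent target is a set
$$T=\bigcup_{j\geq0}\{\lambda\xi:\xi\in\Xi_j,\ \epsilon j<\log\lambda<\epsilon(j+1)\}\subset\CC,$$
where $0<\epsilon\leq1$, the sets $\Xi_j\subset\FF$ are open, and $\sum_je^{\kappa\epsilon j}\HH^f_\infty(\Xi_j)=\infty$. We attach to it the open set $O(T)=\{g\in\Omega:g\Lambda\cap T\neq\emptyset\}$.
\end{definition}

When a target is fixed, implicit constants may depend on $\epsilon$. The case of Haar measure is short, and it shows the pattern of the general argument.

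\begin{proposition}\label{haar}
If $\lambda_F<\infty$ and $T$ is a divergent target, then $O(T)$ has full measure in $\Omega$.
\end{proposition}
\begin{proof}
Here $\sum_je^{\kappa\epsilon j}|\Xi_j|=\infty$. For each $n$ choose open sets $\Xi_j'\subset\Xi_j$, $j\geq n$, with $\sum_{j\geq n}e^{\kappa\epsilon j}|\Xi'_j|=1$. Let $\chi$ be the indicator function of the corresponding part of $T$. Then $\int\chi\asymp\int\chi^*\asymp1$, so $\|\widehat\chi\|_2\ll1$ by \eqref{second}.

Let $Z\subset\Omega\setminus O(T)$ be compact and let $V\subset\Omega$ be an open neighborhood of $Z$. Choose $u\in C_c(V)$ with $\one_Z\leq u\leq1$. The function $\widehat\chi$ vanishes on $Z$. So for large $n$, Proposition \ref{siegel} and the Cauchy--Schwarz inequality give
$$\mu(Z)\ll\int u\widehat\chi\,d\mu\leq\int_{V\setminus Z}\widehat\chi\,d\mu\ll\mu(V\setminus Z)^{1/2}.$$
The constants do not depend on $V$, and hence $\mu(Z)=0$.
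\end{proof}

In the rest of this section we assume $\lambda_F=\infty$.

\begin{lemma}\label{cells}
Let $\Xi\subset\FF$ be open, $\Theta\geq1$ and $0<r_0\leq1$. There are finitely many balls $B_i=B(\xi_i,r_i)$, with $r_i\leq r_0$ and with pairwise disjoint doubles $2B_i$, and continuous functions $u_i\geq0$ supported in $\Xi\cap B_i$, such that
$$\int u_i\,d\xi=r_i^d,\qquad\int_{B(\xi,r)}u_i\ll\frac{f(r)}\Theta\ \text{ for all balls},\qquad\sum_ir_i^d\gg\min\Big\{r_0^d,\frac{\HH^f_\infty(\Xi)}\Theta\Big\}.$$
The constants do not depend on $\Xi$, $\Theta$ or $r_0$.
\end{lemma}
\begin{proof}
For $\xi\in\Xi$, let $r(\xi)$ be the largest $r\in\{10^{-n}r_0:n\geq0\}$ with
$$\HH^f_\infty(\Xi\cap B(\xi,r))\geq\Theta r^d.$$
It exists because $\Xi$ is open and $f(r)/r^d\to\infty$. By the $5r$-covering lemma there are countably many balls $B_i=B(\xi_i,r_i)$, with $r_i=r(\xi_i)$, such that the $2B_i$ are disjoint and the $10B_i$ cover $\Xi$. If some $r_i$ equals $r_0$, the third estimate holds. Otherwise maximality gives
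$$\HH^f_\infty(\Xi)\leq\sum_i\HH^f_\infty(\Xi\cap10B_i)\leq10^d\Theta\sum_ir_i^d,$$
and it holds again. We keep finitely many balls, carrying at least half of the sum.

Theorem \ref{frostman} gives a measure of mass $\gg\Theta r_i^d$, with compact support in $\Xi\cap B_i$, which gives mass at most $f(r)$ to each ball of radius $r$. Convolve it with a continuous probability density on $K$ supported close to $e$. Since $K$ acts transitively by isometries, the result has a continuous density and keeps these properties. Rescale this density to have integral $r_i^d$.
\end{proof}

\subsection{A local estimate}
For a Borel set $E\subset\Omega$, let $\cp(E)$ be the supremum of $\int h\,d\mu$ over the bounded Borel functions $h\geq0$ which vanish outside $E$ and satisfy
$$\int_Jh\,d\mu\leq F(\ell(J))\quad\text{for every dyadic cube }J.$$

For exact order we must hit a target while avoiding a second set. Fix an open set $\BB\subset\CC$, possibly empty, with
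\begin{equation}\label{forbidden}
\vol(\partial\BB)=0,\qquad\int\one_\BB^*<\infty.
\end{equation}
By Proposition \ref{siegel}, for almost every $g$ the set $g\Lambda$ misses $\partial\BB$ and has only finitely many points in $\BB$. So we can fix a finite set $\Lambda_0\subset\Lambda$ for which
$$Y=\{g\in\Omega:gw\notin\BB\text{ for all }w\in\Lambda\setminus\Lambda_0\}$$
has positive measure. This set is closed in $\Omega$.

\begin{proposition}\label{key}
Let $T$ be a divergent target disjoint from $\BB$, and let $E=Y\cap O(T)$. Then for almost every $g\in Y$,
$$\limsup_{I\ni g,\ \ell(I)\to0}\frac{\cp(E\cap I)}{\mu(I)}=\infty,$$
where $I$ runs over dyadic cubes.
\end{proposition}
\begin{proof}
Suppose not. Then there are a compact set $Z\subset Y$ with $\mu(Z)>0$, and numbers $\Theta_0,\ell_0>0$, such that
\begin{equation}\label{contra}
\cp(E\cap I)\leq\Theta_0\mu(I)\quad\text{whenever }I\cap Z\neq\emptyset\text{ and }\ell(I)\leq\ell_0.
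\end{equation}
We may assume that $gw\notin\overline\BB$ for all $g\in Z$ and $w\in\Lambda\setminus\Lambda_0$.

Let $\Theta,R\geq1$ and $\zeta>0$. No implicit constant below depends on these parameters or on the integer $n$. Put $\BB_R=\BB\cap\{\|w\|>R\}$. Only finitely many $w\in\Lambda$ satisfy $\|gw\|\leq R$ for some $g\in\Omega$. Hence $Z$ has an open neighborhood $V\subset\Omega$ such that $\mu(V\setminus Z)\leq\zeta$ and
\begin{equation}\label{far}
g\in V\setminus Y\quad\Longrightarrow\quad g\Lambda\cap\BB_R\neq\emptyset.
\end{equation}

\emph{Step 1: test functions.} Apply Lemma \ref{cells} to each $\Xi_j$, with $r_0=e^{-\kappa\epsilon j/d}$. List all the resulting balls and functions as $B_i,u_i$, and let $j(i)$ be the corresponding value of $j$. The numbers $p_i=e^{\kappa\epsilon j(i)}r_i^d$ are at most $1$, and
$$\sum_ip_i\gg\sum_j\min\{1,e^{\kappa\epsilon j}\HH^f_\infty(\Xi_j)/\Theta\}=\infty.$$
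So for each $n$ there is a finite set $\mathcal I$ of indices with $j(i)\geq n$ and $1\leq\sum_{i\in\mathcal I}p_i\leq2$. Define
$$\phi_i(\lambda\xi)=u_i(\xi)\,\one_{(0,\epsilon)}(\log\lambda-\epsilon j(i)),\qquad\chi_i(\lambda\xi)=\one_{2B_i}(\xi)\,\one_{(-2,2)}(\log\lambda-\epsilon j(i)),$$
and let $\phi=\sum_{\mathcal I}\phi_i$ and $\chi=\sum_{\mathcal I}\chi_i$. The function $\phi$ vanishes outside $T$. The integrals of $\phi_i$, $\chi_i$ and $\chi_i^*$ are all $\asymp p_i$. Also $\chi\leq5/\epsilon$, because the balls $2B_i$ with the same $j(i)$ are disjoint. By \eqref{second},
\begin{equation}\label{moments}
\int\phi\asymp1,\qquad\|\widehat\chi\|_1\leq\|\widehat\chi\|_2\ll1.
\end{equation}

\emph{Step 2: decomposition.} Let $\ell_i$ be the dyadic number with $r_i/2<C_0\ell_i\leq r_i$. Consider the triples $b=(i,v,I)$, where $i\in\mathcal I$, $v\in\Lambda$, and $I$ is a dyadic cube of side $\ell_i$ on which $\phi_i(gv)$ does not vanish identically. Put $I_b=I$ and $h_b(g)=\phi_i(gv)\one_I(g)$. By Lemma \ref{chart}(1), $\chi_i(gv)=1$ for all $g\in I$. Hence on $\Omega$
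\begin{equation}\label{decomp}
\widehat\phi=\sum_bh_b,\qquad\sum_b\one_{I_b}\leq\widehat\chi.
\end{equation}
Lemma \ref{chart}(2) gives $\int h_b\,d\mu\ll\ell_i^{d_0}r_i^d\ll\mu(I_b)$. For every dyadic cube $J$, Lemmas \ref{chart} and \ref{cells} and \eqref{gauge} give
$$\int_Jh_b\,d\mu\ll\ell(J)^{d_0}f(2C_0\ell(J))/\Theta\ll F(\ell(J))/\Theta.$$
So for a small constant $c>0$, the function $c\Theta h_b\one_E$ is admissible in the definition of $\cp(E\cap I_b)$. We have shown that
\begin{equation}\label{piece}
\int h_b\,d\mu\ll\mu(I_b),\qquad\int_Eh_b\,d\mu\ll\cp(E\cap I_b)/\Theta.
\end{equation}

\emph{Step 3: comparison.} Choose $u\in C_c(V)$ with $\one_Z\leq u\leq1$. Take $n$ so large that all $\ell_i$ are at most $\ell_0$, that every $I_b$ which meets the support of $u$ lies in $V$, and that Proposition \ref{siegel} gives $\int u\widehat\phi\,d\mu\geq\frac12\mu(Z)\int\phi$. Then
\begin{equation}\label{three}
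\mu(Z)\ll\int_{V\setminus E}\widehat\phi\,d\mu+\sum_{b:\,I_b\cap Z\neq\emptyset}\int_Eh_b\,d\mu+\sum_{b:\,I_b\subset V\setminus Z}\int h_b\,d\mu.
\end{equation}

Suppose that $g\in V\setminus E$ and $\phi(gv)>0$. Then $g\in O(T)$, so $g\notin Y$. By \eqref{far} there is $w\in\Lambda$ with $gw\in\BB_R$, and $w\neq v$ because $T\cap\BB=\emptyset$. By Proposition \ref{pairs}, the first term in \eqref{three} is $\ll\int\one^*_{\BB_R}$.

By \eqref{piece}, \eqref{contra} and \eqref{decomp}, the second term is $\ll(\Theta_0/\Theta)\|\widehat\chi\|_1$. The third term is $\ll\int_{V\setminus Z}\widehat\chi\,d\mu\leq\zeta^{1/2}\|\widehat\chi\|_2$. With \eqref{moments} we obtain
$$\mu(Z)\ll\int\one^*_{\BB_R}+\frac{\Theta_0}\Theta+\zeta^{1/2}.$$
Let $R,\Theta\to\infty$ and $\zeta\to0$. The integral tends to $0$ by \eqref{forbidden} and dominated convergence. This contradicts $\mu(Z)>0$.
\end{proof}

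\subsection{The Cantor type subset}
\begin{proposition}\label{transfer}
Let $T_1,T_2,\dots$ be divergent targets disjoint from $\BB$. Then
$$\HH^F\Big(Y\cap\bigcap_{n\geq1}O(T_n)\Big)=\infty.$$
\end{proposition}
\begin{proof}
Put $E_n=Y\cap O(T_n)$. Fix a compact set $Y_0\subset Y$ with $m=\mu(Y_0)>0$, and an open set $V_0\supset Y_0$ with compact closure in $\Omega$. Let $\tau>0$. Since $\lambda_F=\infty$, there is $\ell_0\in(0,1)$ such that $\mu(J)\leq\tau F(\ell(J))$ when $\ell(J)\leq\ell_0$.

Starting from $h_0=\one_{Y_0}$, we construct bounded functions $h_n\geq0$, compact sets $Y_n\subset Y$ and open sets $V_n\supset Y_n$ such that
\begin{enumerate}
\item $h_n$ vanishes outside $Y_n$, and $\overline{V_n}\subset V_{n-1}\cap O(T_n)$ for $n\geq1$;
\item $m/2<\int h_n\,d\mu\leq m$;
\item $\int_Jh_n\,d\mu\leq\tau F(\ell(J))$ for every dyadic cube with $\ell(J)\leq\ell_0$.
\end{enumerate}
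Suppose that step $n-1$ is done. Consider the dyadic cubes $I\subset V_{n-1}$ with
$$\tau\cp(E_n\cap I)>\|h_{n-1}\|_\infty\,\mu(I).$$
By Proposition \ref{key} they cover almost all of $Y_{n-1}$. The maximal ones are disjoint and have the same union. For each maximal $I$, choose a bounded function $h_I\geq0$, vanishing outside $E_n\cap I$, with
$$\int h_I\,d\mu=\int_Ih_{n-1}\,d\mu,\qquad\int_Jh_I\,d\mu\leq\tau F(\ell(J))\quad\text{for all }J.$$
The sum $h=\sum_Ih_I$ satisfies (2). It also satisfies (3). This is clear if $J$ lies in a maximal cube. Otherwise every maximal cube that meets $J$ lies in $J$, so $\int_Jh\,d\mu\leq\int_Jh_{n-1}\,d\mu$. Keep finitely many terms of the sum, and restrict them to a compact set $Y_n\subset E_n\cap V_{n-1}$, in such a way that (2) still holds. This defines $h_n$, and we choose $V_n$ to satisfy (1).

Let $\nu$ be a weak limit point of the measures $h_n\mu$. It has mass at least $m/2$, and it is carried by the compact set $Y\cap\bigcap_n\overline{V_n}\subset\bigcap_nE_n$. A ball of radius $r\leq\ell_0$ meets $O(1)$ dyadic cubes with side in $(r/2,r]$, so its $\nu$-measure is $\ll\tau F(r)$. The mass distribution principle gives $\HH^F(\bigcap_nE_n)\gg m/\tau$. Now let $\tau\to0$.
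\end{proof}

\section{Proof of Theorem \ref{reduced}}\label{pf1}
\begin{proof}[Proof of (1)]
For $j,m\in\mathbb Z$, let $W_{j,m}$ be the set of $g\in\Omega$ such that $\Phi(gv)<e^{-j}$ for some $v\in\Lambda$ with $\|v\|\geq e^m$. If $e^k\leq\|v\|<e^{k+1}$, this inequality implies $[gv]\in\Delta_{k+j-C_0}$. There are $\ll e^{\kappa k}$ such vectors $v$. By Lemma \ref{chart}(3),
$$\HH^F_\infty(W_{j,m})\ll e^{-\kappa j}\sum_{k\geq m+j-C_0}e^{\kappa k}\HH^f_\infty(\Delta_k).$$
Sets of zero content have zero measure. Fix $m$ with $e^m\leq\delta(e\Gamma)$ and let $j\to\infty$. This shows that $\inf_{g\Lambda}\Phi>0$ for $\HH^F$-almost every $g\in\Omega$. Next fix $j$ and let $m\to\infty$. This shows that for $\HH^F$-almost every $g$, only finitely many $v$ satisfy $\Phi(gv)<e^{-j}$. Countably many cubes $\Omega$ cover $X$, and the claim follows.
\end{proof}

\begin{proof}[Proof of (2)]
Let $T_n$ be the target with $\epsilon=1$ and $\Xi_j=\Delta_{j+n+1}$. It is divergent, and $\Phi<e^{-n}$ on $T_n$. So $\inf_{g\Lambda}\Phi=0$ for every $g\in\bigcap_nO(T_n)$. If $\lambda_F<\infty$, Proposition \ref{haar} shows that this happens $\mu$-almost everywhere in $X$, and hence $\HH^F$-almost everywhere. If $\lambda_F=\infty$, take $\Omega\subset U$ and apply Proposition \ref{transfer} with $\BB=\emptyset$.
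\end{proof}

\begin{proof}[Proof of (3)]
The integrability assumption gives $\sum_{k\geq0}e^{\kappa k}|\Delta_k|<\infty$. As $\mathcal S=\infty$, we must have $\lambda_F=\infty$. Take $\Omega\subset U$ and $\BB=\{\Phi<1\}$. This set is open. Its boundary lies in the union of $\{\Phi=1\}$ and the ray through $\xi_0$, so it is null. Also
$$\int\one_\BB^*=\vol\{\Phi<e\}\asymp\int_\FF\varphi^{-\kappa}\,d\xi<\infty.$$
Thus \eqref{forbidden} holds.

Let $T_n$ be the target with $\epsilon=1/n$, with $\Xi_j=\emptyset$ for $j<n^2$, and with
$$\Xi_j=\{\xi\neq\xi_0:e^{-\epsilon j}<\varphi(\xi)<e^{-\epsilon(j-2)}\}\qquad(j\geq n^2).$$
On $T_n$ we have $\|v\|>e^n$ and $1<\Phi(v)<e^{3/n}$. In particular $T_n\cap\BB=\emptyset$. For $k\geq n$, the open sets $\Xi_j$ with $j\geq nk$ cover $\Delta_k\setminus\{\xi_0\}$. All points of $\FF$ have the same content, and $\Delta_k$ is open, so $\HH^f_\infty(\Delta_k)\leq2\HH^f_\infty(\Delta_k\setminus\{\xi_0\})$. Therefore
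$$\infty=\sum_{k\geq n}e^{\kappa k}\HH^f_\infty(\Delta_k)\leq2\sum_{j\geq n^2}\HH^f_\infty(\Xi_j)\sum_{k\leq\epsilon j}e^{\kappa k}\ll\sum_je^{\kappa\epsilon j}\HH^f_\infty(\Xi_j),$$
and $T_n$ is divergent. If $g\in Y\cap\bigcap_nO(T_n)$, then $\Phi\geq1$ at all but finitely many points of $g\Lambda$, and $g\Lambda$ meets every $T_n$. Hence $\liminf_{v\in g\Lambda}\Phi(v)=1$. Proposition \ref{transfer} completes the proof.
\end{proof}

\begin{remark}
The proof of Theorem \ref{reduced} is unchanged if $\Lambda$ is replaced by one of its $\Gamma$-orbits. So the zero-full law also holds for the excursions into a single cusp. In particular, for rates $\gamma_1,\dots,\gamma_k$ in the different cusps, as in \cite[Theorem 1.2]{Z1}, the dimension is given by \eqref{dim} with $\gamma=\min_i\gamma_i$.
\end{remark}

\begin{remark}
Here is an example of Theorem \ref{general} in higher real rank. Let $G=\SL(2,\mathbb R)^n$ with $n\geq2$, and let $\Gamma$ be a Hilbert modular group. Let $g_t$, $t\geq0$, be $\operatorname{diag}(e^{-t},e^t)$ in the first factor and the identity in the others. This flow does not lie in a $\mathbb Q$-split torus. Here $\FF=\mathbb P^1(\mathbb R)^n$, $\kappa=n$, and
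$$\|g_t\xi\|\asymp\max(e^{-t},e^t|\xi_1|)^{2/n},$$
where $|\xi_1|$ is the distance from the first coordinate of $\xi$ to the contracted line. For $\psi(t)=e^{-\gamma t}$ with $0<\gamma<2/n$, the set $\Delta_k$ lies between two slabs of width $\asymp r_k=e^{-2nk/(2-n\gamma)}$. For $F(r)=r^{3n-1+s}$ with $0<s\leq1$, its content is $\asymp r_k^s$. So the non-Diophantine points form a set of dimension $3n-n\gamma/2$, with infinite measure in that dimension.
\end{remark}

\section{Proofs of Theorems \ref{main} and \ref{power}}\label{pf2}
From now on $G$ has real rank one, and
$$\varphi(\xi)=\inf_{s\geq0}\frac{\|a_s\xi\|}{\psi(s)}.$$
For $n=\exp(n_1+n_2)\in N_+$, with $n_1\in\mathfrak g_\alpha$ and $n_2\in\mathfrak g_{2\alpha}$, put $|n|=\max(\|n_1\|,\|n_2\|^{1/2})$. Let $\xi_0=L$. Let $\xi_\infty=wL$, where $w\in K$ represents the non-trivial element of the Weyl group. The map $n\mapsto[nL]$ is a diffeomorphism from $N_+$ onto $\FF\setminus\{\xi_\infty\}$. Define $t:\FF\to[0,\infty]$ by
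$$e^{-\alpha t([nL])}=\min(1,|n|),\qquad t(\xi_\infty)=0.$$

\begin{lemma}\label{profile}
Uniformly in $n\in N_+$, $\xi\in\FF$ and $s\geq0$,
$$\|a_snL\|\asymp e^{-\beta s}(1+e^{\alpha s}|n|)^{2\beta/\alpha},\qquad\|a_s\xi\|\asymp e^{-\beta\min\{s,\,2t(\xi)-s\}}.$$
\end{lemma}
\begin{proof}
Let $z\in\mathfrak g_{-\beta}$ be a unit vector and $b=2\beta/\alpha$. Since $M\subset K$, we have $\|gL\|=\|\Ad(g)z\|$. Write $\Ad(n)z=\sum_{j=0}^bz_j(n)$ with $z_j(n)\in\mathfrak g_{-\beta+j\alpha}$. Then $z_0=z$, and $z_j$ is homogeneous of degree $j$ for the dilations $(n_1,n_2)\mapsto(rn_1,r^2n_2)$.

If $n\neq e$, the Bruhat decomposition gives $n=n'wp$ with $n'\in N_-$ and $p\in P$. The vector $\Ad(wp)z$ is a non-zero element of $\mathfrak g_\beta$, and $\Ad(n')$ does not change its $\mathfrak g_\beta$-component. So $z_b(n)\neq0$. By homogeneity $\|z_b(n)\|\asymp|n|^b$, and hence $\|nL\|\asymp(1+|n|)^b$.

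The first estimate follows, since $a_snL=e^{-\beta s}\cdot(a_sna_{-s})L$. Dividing by $\|nL\|$ gives the second for $\xi\neq\xi_\infty$. Finally, $\|a_s\xi_\infty\|=e^{\beta s}$.
\end{proof}

For $0\leq r\leq1$ let $\Pi(r)=\{[nL]:|n|<r\}$.

\begin{lemma}\label{plate}
For $0<r\leq1$ we have $\HH^f_\infty(\Pi(r))\asymp c_F(r)$.
\end{lemma}
\begin{proof}
We may assume $f>0$, since otherwise $\lambda_F=0$ and both sides vanish. In a bi-Lipschitz chart, $\Pi(r)$ is the product of a ball of radius $r$ in $\mathbb R^{m_1}$ and a ball of radius $r^2$ in $\mathbb R^{m_2}$. Put
$$c=\inf_{r^2\leq y\leq r}f(y)(r/y)^{m_1}.$$
Covering by balls of radius $y$ gives $\HH^f_\infty(\Pi(r))\ll c$. The normalized Lebesgue measure on $\Pi(r)$ gives to a ball of any radius $y$ a mass
$$\ll\min(1,y/r)^{m_1}\min(1,y/r^2)^{m_2}\leq f(y)/c.$$
The last inequality holds for $r^2\leq y\leq r$ by the definition of $c$, and extends to all $y$ by \eqref{gauge}. So $\HH^f_\infty(\Pi(r))\gg c$.

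It remains to insert the definition of $f$. For fixed $\rho$, the function $\max(1,y/\rho)^d(r/y)^{m_1}$ is least on $[r^2,r]$ at the point nearest to $\rho$. Its value there is $\max(1,r/\rho)^{m_1}\max(1,r^2/\rho)^{m_2}$. Hence $c=c_F(r)$.
\end{proof}

Put
$$H(t)=\Psi(t)e^{\beta t}=\sup_{s\geq0}\psi(s)e^{\beta\min\{s,\,2t-s\}}.$$
The function $\log\Psi$ is $\beta$-Lipschitz, so $H$ is continuous and non-decreasing. We let $H(\infty)$ be its limit.

\begin{lemma}\label{series}
For $q>0$, the series $\sum_{k\geq0}e^{\kappa k}e^{-\alpha qt_k}$ and $\sum_{n\geq1}\Psi(n)^\kappa e^{\alpha(Q-q)n}$ converge or diverge together.
\end{lemma}
\begin{proof}
We have $e^{-\alpha qt_k}\asymp\sum_{n>t_k}e^{-\alpha qn}$. For $n\geq1$, the inequality $n>t_k$ is equivalent to $H(n)>e^k$. So the first series is comparable to
$$\sum_{n\geq1}e^{-\alpha qn}\sum_{0\leq k<\log H(n)}e^{\kappa k}.$$
This converges if and only if $\sum_ne^{-\alpha qn}H(n)^\kappa$ does. Now use $\kappa\beta=Q\alpha$.
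\end{proof}

\begin{lemma}\label{exact}
If $\psi(t)\to0$, then $E_\psi=\{x:\liminf_{v\in\Lambda_x}\Phi(v)=1\}$.
\end{lemma}
\begin{proof}
Note that $\|a_tv\|\geq e^{-\beta t}\|v\|$. So for $t$ in a bounded interval, $\|a_tv\|/\psi(t)\to\infty$ uniformly as $\|v\|\to\infty$.

Suppose that the forward orbit of $x$ diverges. Then $\delta(a_tx)<\epsilon_0$ on a half-line. The sets $\{t:\|a_tv\|<\epsilon_0\}$, $v\in\Lambda_x$, are open and disjoint, so one of them contains this half-line. All other rational vectors have $\|a_tv\|\geq\epsilon_0$ there. As $\psi\to0$, it follows that $\Phi\to\infty$ along $\Lambda_x$. So $x$ belongs to neither set.

Suppose that the orbit does not diverge. Then no $v\in\Lambda_x$ has direction $\xi_0$. By Lemma \ref{profile}, $\|a_tv\|/\psi(t)\to\infty$ as $t\to\infty$, for each fixed $v\in\Lambda_x$. Thus along any sequence of pairs $(t,v)$ on which this ratio is bounded, $t\to\infty$ if and only if $\|v\|\to\infty$. Hence
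$$\liminf_{v\in\Lambda_x}\Phi(v)=\liminf_{t\to\infty}\frac{\delta(a_tx)}{\psi(t)}=\liminf_{t\to\infty}\frac{\eta(a_tx)}{\psi(t)}.$$
The last equality uses Lemma \ref{inj} and $\psi\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{profile}, $\varphi(\xi)\asymp1/H(t(\xi))$. If $e^k\geq H(0)$, then
$$\{\xi:H(t(\xi))>e^k\}=\{\xi:t(\xi)>t_k\}=\Pi(e^{-\alpha t_k}),$$
and this set is empty when $t_k=\infty$. So there is an integer $k_0$ such that, for all large $k$,
\begin{equation}\label{sandwich}
\Pi(e^{-\alpha t_{k+k_0}})\subset\Delta_k\subset\Pi(e^{-\alpha t_{k-k_0}}).
\end{equation}
By Lemma \ref{plate}, the series $\mathcal S$ and $\mathcal S(\psi,F)$ converge or diverge together. Theorem \ref{general} now gives the statement about $S_\psi^c$. For $F(r)=r^{\dim G}$ we have $c_F(r)=r^Q$. So by Lemma \ref{series}, $\mu(S_\psi^c)=0$ if and only if $\sum_n\Psi(n)^\kappa<\infty$.

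Assume that this last series converges. Then $\psi\to0$. Since $|\Pi(r)|\asymp r^Q$, \eqref{sandwich} and Lemma \ref{series} give $\sum_{k\geq0}e^{\kappa k}|\Delta_k|<\infty$. Hence $\int\varphi^{-\kappa}d\xi<\infty$.

On a compact subset of $\FF\setminus\{\xi_0\}$ we have $\|a_s\xi\|\gg e^{\beta s}$, so the infimum defining $\varphi$ may be restricted to a bounded set of $s$. For these $s$ the functions $\log\|a_s\xi\|$ are equicontinuous. Thus $\varphi$ is positive and continuous outside $\xi_0$. The statement about $E_\psi$ follows from Lemma \ref{exact} and parts (1) and (3) of Theorem \ref{reduced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
For $F(r)=r^{d_0+s}$, the infimum defining $c_F(r)$ is attained at $\rho=r$ or at $\rho=r^2$. So $c_F(r)=r^q$ with $q=\max\{s,2s-m_1\}$, and the first claim is Lemma \ref{series}. If $\psi$ is non-increasing, then $H(n)=\sup_{t\leq n}\psi(t)e^{\beta t}$, and hence
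$$(\psi(n)e^{\beta n})^\kappa\leq H(n)^\kappa\ll\sum_{0\leq m\leq n}(\psi(m)e^{\beta m})^\kappa.$$
Multiplying by $e^{-\alpha qn}$ and summing over $n$ shows that $\Psi$ may be replaced by $\psi$.

For $\psi(t)=e^{-\gamma t}$ the series is $\sum_ne^{\alpha(h-q)n}$. It diverges exactly when $q\leq h$, that is, when $s\leq\min\{h,(h+m_1)/2\}$. This number equals $d$ if $\gamma=0$, and lies in $(0,d)$ if $0<\gamma<\beta$. In the second case $\sum_n\psi(n)^\kappa<\infty$. The remaining claims follow from Theorem \ref{main}.
\end{proof}

\section{Diophantine approximation in Heisenberg groups}\label{pf3}
We first pass to an orbit of $N_+$. For $p\in P$ the elements $a_tpa_{-t}$, $t\geq0$, are bounded, so $S_\psi$ is $P$-invariant. In the local coordinates $(p,u)\mapsto pu\Gamma$ on $P\times N_+$, the set $S_\psi^c$ is therefore the product of a $d_0$-dimensional cube and the Borel set $W=\{u\in N_+:u\Gamma\notin S_\psi\}$. For every Borel set $W'\subset\mathbb R^d$,
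\begin{equation}\label{product}
\HH^{d_0+s}([0,1]^{d_0}\times W')\asymp\HH^s(W').
\end{equation}
One inequality is seen by covering, and the other is the slicing inequality \cite[Theorem 7.7]{Ma}. So Theorem \ref{power} also determines the measure $\HH^s$ of $W$ in each open subset of $N_+$.

The correspondence below is that of \cite[\S9]{Z1}. We include a short derivation from Lemma \ref{profile}.

\begin{proof}[Proof of Theorem \ref{heis}]
Let $G$ be the special unitary group of the form
$$-2\Re(z_0\overline{z_1})+|z_2|^2+\dots+|z_n|^2,$$
let $\Gamma=G\cap\SL(n+1,\mathbb Z[i])$, and let $a_t=\operatorname{diag}(e^{-t},e^t,1,\dots,1)$. Then $\alpha=1$, $\beta=2$, $m_1=2n-2$ and $Q=2n$. Let $e_0$ be the first basis vector. We identify $N_+$ with $\Heis$ so that $(\zeta,w)$ sends $e_0$ to $(1,w,\zeta)$. Then $d_{\rm Cyg}(y,r)\asymp|y^{-1}r|$. The cone $\CC$ is the set of non-zero isotropic vectors modulo unit scalars, and $\|gL\|=|ge_0|^2$.

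The directions of $\Lambda$ are the isotropic lines defined over $\mathbb Q(i)$. There are finitely many $\Gamma$-orbits, so each vector of $\Lambda$ agrees up to a bounded factor with the primitive integral vector on its line. Apart from the line $\xi_\infty$, these primitive vectors are $q\,re_0$, where $r$ is a rational point of $\Heis$ and $|q|=\operatorname{ht}(r)$.

Let $x=y^{-1}\Gamma$ and $\psi(t)=e^{-(2-2/\gamma)t}$. Let $v_r\in\Lambda_x$ correspond to $r$, and put $\varrho=d_{\rm Cyg}(y,r)$. By Lemma \ref{profile},
$$\Phi(v_r)\asymp\operatorname{ht}(r)^2\inf_{t\geq0}e^{-2t/\gamma}(1+e^t\varrho)^4.$$
This is $\asymp(\operatorname{ht}(r)^\gamma\varrho)^{2/\gamma}$ if $\varrho\leq1$, and it is $\gg1$ otherwise. The one remaining vector has $\Phi>0$. Hence $y\in L_\gamma$ if and only if $y^{-1}\Gamma\in S_{2-2/\gamma}$. Inversion is locally bi-Lipschitz, so the theorem follows from \eqref{product} and Theorem \ref{power}, with $h=2n/\gamma$.
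\end{proof}

\end{document}
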